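\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Pol{\mathbb{P}}
\def\TT{\mathcal{T}}
\def\PP{\mathcal{P}}
\def\VV{\mathcal{V}}
\def\Act{\mathcal{A}}
\def\LL{\mathcal{L}}
\def\RT{\bm{RT}}
\def\Hv{\bm{H}}
\def\va{{\bm a}}
\def\vb{{\bm b}}
\def\bx{{\bm x}}
\def\bv{{\bm v}}
\def\bz{{\bm z}}
\def\ssigma{\boldsymbol{\sigma}}
\def\ttau{\boldsymbol{\tau}}
\def\rrho{\boldsymbol{\rho}}
\def\pphi{\boldsymbol{\phi}}
\def\xxi{\boldsymbol{\xi}}
\def\Dv{\nabla{\cdot}}
\def\dv{\mathrm{div}}
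\def\dt{\,\mathrm{d}t}
\def\osc{\mathrm{osc}}
\def\dist{\operatorname{dist}}
\newcommand{\norm}[2]{\Vert #1\Vert_{#2}}
\newcommand{\argmin}[1]{\underset{#1}{\operatorname{argmin}}}

\begin{document}

\title[A posteriori estimates on arbitrary prismatic meshes]{Guaranteed and
degree-robust a posteriori estimates for the heat equation on arbitrary
prismatic space--time meshes at nearly linear cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study conforming approximations of the heat equation on space--time meshes
made of prisms. Local time steps and arbitrarily many hanging nodes are allowed,
and the time steps need not be related to the spatial mesh sizes. We construct an
equilibrated flux that bounds the error in $L^2(H^1_0)\cap H^1(H^{-1})$ with
constant one, up to data oscillation. The bound is efficient, with a constant
independent of the mesh and of both polynomial degrees. No Galerkin orthogonality
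is required. For $N$ prisms and $L$ spatial levels, the estimator and all its
local indicators are evaluated exactly in $\mathcal{O}(NL)$ operations, once the
time nodes are sorted. In contrast, we show that an efficient flux represented on
a single mesh, for example on time slabs, can require a number of cells of order
$N^2$. Our flux is a superposition of low-order contributions on large patches
and high-order contributions on small patches, each with its own time grid.
Minimizing the estimator yields a space--time method that is quasi-optimal, up to
data oscillation, on every such mesh.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Parabolic problems have a satisfactory a posteriori error analysis as long as the
whole spatial domain advances with a common time step. Residual estimators are
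then reliable and efficient in the norm of
$L^2(H^1_0)\cap H^1(H^{-1})$~\cite{Ver03}. Equilibrated fluxes give in addition
a \emph{guaranteed} upper bound and a lower bound that is robust in the spatial
and temporal degrees, even under arbitrary mesh changes between the
steps~\cite{ESV17a}. These results rest on the stability of local flux
reconstructions established in~\cite{BPS09,ESV17b,EV20}.

A major reason for using space--time methods, however, is to refine locally in
time as well as in space. The aim of this paper is to provide guaranteed and
degree-robust error control on such meshes, at a cost nearly proportional to the
number of their cells. The obstacle is the norm $L^2(H^{-1})$ of the residual. It
is nonlocal in space at each instant, so a short time step at one place is felt
in the entire domain.

\subsection{Available results}

Functional estimates~\cite{Rep02} give guaranteed bounds on any mesh, but leave
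the choice of a good flux to a global minimization. First-order least-squares
methods~\cite{FK21,GS24} come with a reliable and efficient estimator on locally
refined meshes. They measure the error of a pair of unknowns in a stronger norm.
The method of~\cite{DSS25} is quasi-optimal under local refinement in a norm of
order one half in time, on parabolically scaled meshes. In the norm considered
here, linear complexity is reached in~\cite{SVW22} for trial spaces built from
wavelets in time, with an estimator that relies on a saturation assumption. The
recent instance optimality result~\cite{FGN26} uses one spatial mesh per time
interval.

The work closest to ours is~\cite{GSS26}, which treats locally refined prismatic
meshes by double adaptivity. Its authors report that they could not construct a
reliable and efficient estimator of finite element type for the $L^2(H^1_0)$-error
of the discrete lifting of the residual on such meshes. They pass to time slabs
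instead, and solve an elliptic problem on each slab. To our knowledge, no
estimator that is guaranteed, efficient, and of nearly linear cost has been
available on general prismatic meshes, even for the lowest polynomial degrees.

Our starting point is an idea that Gantner and Vohral\'ik~\cite{GV22} developed
for stationary isogeometric discretizations. They nest two partitions of unity,
solve low-order problems on the large patches to make the problems on the small
patches solvable, and use high degrees on the small patches only. We apply this
idea between any two consecutive spatial levels. Multilevel fluxes were used
before to bound algebraic errors of stationary problems~\cite{PRVW20}, and our
efficiency proof borrows the strengthened Cauchy--Schwarz inequality from
multilevel preconditioning~\cite{BPX90,Xu92}.

\subsection{Outline}

Section~\ref{sec:setting} fixes the problem and the meshes.
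Section~\ref{sec:motivation} explains the difficulty and summarizes our results.
Section~\ref{sec:partitions} introduces a time-dependent partition of unity, and
Section~\ref{sec:assumptions} isolates and verifies the three local properties on
which we rely. The flux is defined in Section~\ref{sec:equilibration}.
Reliability, efficiency, and quasi-optimality follow in Section~\ref{sec:a_post}.
Section~\ref{sec:cost} contains the upper and lower bounds on the cost. An almost
orthogonality lemma is proved in Appendix~\ref{sec:appendix}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Model problem and its space--time discretization}\label{sec:setting}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded connected Lipschitz polytope
and let $I:=(0,T)$. We write $(\cdot,\cdot)_\omega$ and $\norm{\cdot}{\omega}$
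for the scalar product and the norm of $L^2(\omega)$. For a functional $R$, we put
\[
 \norm{R}{-1,\omega}:=\sup_{0\ne v\in H^1_0(\omega)}
 \frac{R(v)}{\norm{\nabla v}{\omega}}.
\]
The index $\omega=\Omega$ is omitted. Let $Y:=L^2(I;H^1_0(\Omega))$ and
$X:=Y\cap H^1(I;H^{-1}(\Omega))$. Given $f\in L^2(I\times\Omega)$ and
$u_0\in L^2(\Omega)$, let $u\in X$ be the solution of
\begin{equation}\label{eq:heat}
 \partial_tu-\Delta u=f\quad\text{in }Y',\qquad u(0)=u_0 .
\end{equation}
We measure errors in the norm
\begin{equation}\label{eq:norm}
\begin{split}
 \norm{v}{X}^2&:=\int_I\big(\norm{\partial_tv}{-1}^2+\norm{\nabla v}{}^2\big)\dt
 +\norm{v(T)}{}^2\\
 &\phantom{:}=\int_I\norm{\partial_tv-\Delta v}{-1}^2\dt+\norm{v(0)}{}^2 .
\end{split}
\end{equation}
The second expression is well known, cf.~\cite{ESV17a}. It follows by expanding
the square, since the mixed term is
$2\langle\partial_tv,v\rangle=\frac{\rm d}{{\rm d}t}\norm{v}{}^2$.

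Let $\TT_0,\TT_1,\dots$ be conforming meshes of $\Omega$ by closed simplices, such
that each $K\in\TT_\ell$ is the union of $2^d$ elements of $\TT_{\ell+1}$, its
\emph{children}. With $h_\ell:=2^{-\ell}h_0$, we suppose that each $K\in\TT_\ell$
has diameter at most $h_\ell$ and contains a ball of radius $\gamma h_\ell$, for
some $\gamma>0$. Regular refinement has these properties~\cite{Bey95}. The
elements of $\TT_\ell$ are said to have \emph{level} $\ell$.

A \emph{prismatic mesh} $\PP$ is any finite partition of $I\times\Omega$, up to a
null set, into prisms $P=J\times K$, where $J$ is an open interval and
$K\in\bigcup_\ell\TT_\ell$. We impose no further condition. The level of $P$ is
that of $K$. We set $N:=\#\PP$ and denote by $L$ the largest level in $\PP$. The
endpoints of the intervals $J$ are the \emph{time nodes}. For every other
$t\in I$,
\[
 \TT(t):=\{K:\ J\times K\in\PP\text{ for some }J\ni t\}
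\]
is a partition of $\Omega$, possibly with arbitrarily many hanging nodes. Only
such times $t$ are considered below.

For $p,q\ge1$, let $\Pol_{q,p}(\PP)$ consist of the functions that are, on each
prism, polynomials of degree at most $q$ in time and at most $p$ in space. Let
$X_h$ be any subspace of $X\cap\Pol_{q,p}(\PP)$; in particular, the degrees may
vary between prisms. Functions in $X$ do not jump in time, so that
$\partial_tw\in\Pol_{q,p}(\PP)$ for $w\in X_h$. We denote by $f_h$ the
$L^2$-orthogonal projection of $f$ onto $\Pol_{q,p}(\PP)$ and define the data
oscillation
\begin{equation}\label{eq:osc}
 \osc:=\Big(\int_I\norm{f-f_h}{-1}^2\dt\Big)^{1/2}.
\end{equation}
The notation $A\lesssim B$ stands for $A\le CB$ with $C$ depending only on $d$,
$\gamma$, $h_0$, and $\TT_0$. In particular, $C$ does \emph{not} depend on $\PP$,
$L$, $p$, $q$, or $T$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
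\section{Motivation and the new approach}\label{sec:motivation}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We work with arbitrary \emph{data} $g\in\Pol_{q,p}(\PP)$ and
$\ttau\in[\Pol_{q,p}(\PP)]^d$, and with the functionals
\begin{equation}\label{eq:R}
 R_t(v):=(g(t),v)-(\ttau(t),\nabla v),\qquad v\in H^1_0(\Omega).
\end{equation}
The residual of an approximation $w\in X_h$ corresponds to
\begin{equation}\label{eq:data}
 g=f_h-\partial_tw,\qquad \ttau=\nabla w .
\end{equation}
If $\ssigma(t)\in\Hv(\dv,\Omega)$ has divergence $g(t)$, then Green's formula gives
\begin{equation}\label{eq:PS}
 R_t(v)=-(\ssigma(t)+\ttau(t),\nabla v),\qquad\text{so that}\qquad
 \norm{R_t}{-1}\le\norm{\ssigma(t)+\ttau(t)}{}.
\end{equation}
The task is to find, cheaply, a flux for which the reverse inequality holds up to
a constant.

\subsection{Standard equilibration on time slabs}

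Suppose that $\PP$ consists of time slabs, each with a conforming spatial mesh.
The usual flux is a sum of solutions of Neumann problems on vertex patches. The
problem at an interior vertex $\vb$ with hat function $\psi_\vb$ is solvable if
and only if
\begin{equation}\label{eq:orth}
 R_t(\psi_\vb)=0\qquad\text{for almost all }t.
\end{equation}
Galerkin time stepping provides orthogonality of this kind, after a reconstruction
in time~\cite{ESV17a}.

\subsection{A direct (expensive) extension to local time steps}

If the prisms around $\vb$ have different time steps, a Galerkin method controls
in general only some moments in time of $R_t(\psi_\vb)$, and~\eqref{eq:orth} is
lost. One may cut all prisms at all time nodes and correct the residual by a
global low-order solve on each of the resulting slabs. Unfortunately, the cutting
can produce a number of prisms of order $N^2$. A better choice of the auxiliary
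mesh does not help, as Proposition~\ref{prop:lower} will show.

\subsection{Inexpensive equilibration with local time steps}

We subtract the defect $R_t(\psi_\vb)$ from the data of the problem on the small
patch, which makes that problem solvable. Low-order problems on the larger patches
of the preceding level then hand the defect over to the coarser vertices, and so
on down to level zero. Three observations make this work.

First, the low-order fluxes can be arranged to have mean value zero, except near
the boundary and near changes of level. The levels are then almost orthogonal,
and the efficiency constant does not grow with $L$. Second, a prism influences
only a bounded number of patches on each coarser level. Third, the influence of a
coarse level on all finer ones passes through a few polynomial coefficients, which
can be kept as parameters. The flux therefore never has to be assembled on a
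common mesh.

The outcome is an estimator $\eta$ such that, for \emph{every} $w\in X_h$,
\[
 \norm{u-w}{X}\le\eta(w)+\osc,\qquad
 \eta(w)\le C_{\rm eff}\big(\norm{u-w}{X}+\osc\big),\qquad C_{\rm eff}\lesssim1;
\]
see Propositions~\ref{prop:reliable} and~\ref{prop:efficient}. After the time
nodes have been sorted, it is evaluated in $\mathcal O(N(L+1))$ operations for
fixed degrees, see Proposition~\ref{prop:cost}. Note that $L$ is logarithmic in
the smallest spatial mesh size and does not depend on the time steps.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Partitions of unity and patchwise spaces}\label{sec:partitions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Large and small patches}

Let $\VV_\ell$ be the set of vertices of $\TT_\ell$. A vertex always carries its
level, so we regard the sets $\VV_\ell$ as disjoint. For $\vb\in\VV_\ell$, let
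$\psi_\vb$ be the hat function on $\TT_\ell$, let $\omega_\vb$ be the interior of
its support, and let $B_\vb$ be the closed ball with center $\vb$ and radius
$4h_\ell$.

We call $\va\in\VV_{\ell-1}$ a \emph{parent} of $\vb\in\VV_\ell$ if
$\psi_\va(\vb)>0$. In that case, every element of $\TT_{\ell-1}$ containing $\vb$
contains $\va$. Hence
\begin{equation}\label{eq:nested}
 |\va-\vb|\le2h_\ell,\qquad\omega_\vb\subseteq\omega_\va\subseteq B_\vb ,
\end{equation}
and we refer to $\omega_\va$ and $\omega_\vb$ as the large and the small patch.
Nodal interpolation gives
\begin{equation}\label{eq:twoscale}
 \psi_\va=\sum_{\vb\in\VV_\ell}\psi_\va(\vb)\psi_\vb,\qquad
 \sum_{\va\in\VV_{\ell-1}}\psi_\va(\vb)=1,\qquad
 \sum_{\va\in\VV_{\ell-1}}\psi_\va(\vb)\,\va=\vb .
\end{equation}

For an interior vertex $\vb\in\VV_\ell$, we use the dual function
(cf.~\cite{Woh00})
\[
 \chi_\vb:=\frac{d+1}{|\omega_\vb|}\big((d+2)\psi_\vb-1\big)\ \text{ in }\omega_\vb,
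 \qquad\chi_\vb:=0\ \text{ elsewhere}.
\]
For a boundary vertex, we set $\chi_\vb:=0$. The integral over a simplex $K$ of
the product of its barycentric coordinates $\lambda_i$ and $\lambda_j$ is
$|K|(1+\delta_{ij})/((d+1)(d+2))$. Thus, for interior $\vb$, we have
$(\chi_\vb,\psi_{\vb'})=\delta_{\vb\vb'}$ for all $\vb'\in\VV_\ell$, and
\begin{equation}\label{eq:chi}
 (\chi_\vb,v)=v(\vb)\ \text{ for affine }v,\qquad
 \norm{\chi_\vb}{}\lesssim h_\ell^{-d/2}.
\end{equation}

\subsection{A time-dependent partition of unity}

Fix $t$, which we suppress in the notation. Let $\Omega_\ell$ be the union of the
elements of $\TT(t)$ of level at least $\ell$. With
$\dist(\cdot,\emptyset):=\infty$, we define for $0\le\ell\le L$
\begin{equation}\label{eq:A}
 \Act_\ell:=\{\vb\in\VV_\ell:\ \dist(\vb,\Omega_{\ell+1})\le5h_\ell\},\qquad
 \theta_\ell:=\sum_{\vb\in\Act_\ell}\psi_\vb .
\end{equation}
Note that $\Act_L=\emptyset$. We also put $\Act_{-1}:=\emptyset$ and
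$\theta_{-1}:=1$. For $\vb\in\VV_\ell$, let
\begin{equation}\label{eq:c}
 c_\vb:=\begin{cases}0&\text{if }\vb\in\Act_\ell,\\
 \theta_{\ell-1}(\vb)&\text{otherwise.}\end{cases}
\end{equation}
Then $0\le c_\vb\le1$. The vertices with $c_\vb>0$, of all levels
$0\le\ell\le L$, form the set $\LL$ of \emph{leaves}.

\begin{lemma}\label{lem:pu}
The following assertions hold.
\begin{enumerate}
\item[(i)] If $\ell\ge1$ and $\vb\in\Act_\ell$, then all parents of $\vb$ belong
to $\Act_{\ell-1}$.
\item[(ii)] $\sum_{\vb\in\LL}c_\vb\psi_\vb=1$ in $\Omega$.
\item[(iii)] If $\vb\in\LL\cap\VV_\ell$, then $\omega_\vb$ meets no element of
$\TT(t)$ of level greater than $\ell$.
\item[(iv)] $\#\{\vb\in\LL:\bx\in B_\vb\}\lesssim1$ for all $\bx\in\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By~\eqref{eq:nested} and $\Omega_{\ell+1}\subseteq\Omega_\ell$, a parent $\va$
satisfies $\dist(\va,\Omega_\ell)\le7h_\ell\le5h_{\ell-1}$.

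(ii) By (i), $\theta_{\ell-1}(\vb)=1$ for $\vb\in\Act_\ell$. Therefore
\begin{equation}\label{eq:c2}
 c_\vb=\theta_{\ell-1}(\vb)-1_{\Act_\ell}(\vb)\qquad\text{for all }\vb\in\VV_\ell,
\end{equation}
and $\sum_{\vb\in\VV_\ell}c_\vb\psi_\vb=\theta_{\ell-1}-\theta_\ell$. The sum over
$\ell$ equals $\theta_{-1}-\theta_L=1$.

(iii) A leaf of level $\ell$ has distance greater than $5h_\ell$ from
$\Omega_{\ell+1}$.

(iv) Suppose that $\bx\in B_\vb\cap B_{\vb'}$ for leaves of levels $\ell<m$. As
$\vb\notin\Act_\ell$, we have $\dist(\bx,\Omega_{\ell+1})>h_\ell$. As
$\theta_{m-1}(\vb')>0$, some parent of $\vb'$ lies in $\Act_{m-1}$, whence
$\dist(\bx,\Omega_m)\le(4+2+10)h_m$. Since $\Omega_m\subseteq\Omega_{\ell+1}$, it
follows that $h_\ell<16h_m$, that is, $m-\ell\le3$. Within one level, the balls
have bounded overlap by shape regularity.
\end{proof}

\subsection{Patchwise spaces}

For $\vb\in\VV_\ell$, let $\Gamma_\vb$ be the union of the faces of $\TT_\ell$
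that lie on $\partial\Omega$ and contain $\vb$. It is empty for interior vertices.
Let $H^1_*(\omega_\vb)$ consist of the functions in $H^1(\omega_\vb)$ with mean
value zero if $\vb$ is interior, and with zero trace on $\Gamma_\vb$ otherwise.
Let $\Hv_0(\dv,\omega_\vb)$ consist of the fields in $\Hv(\dv,\omega_\vb)$ whose
normal trace vanishes on $\partial\omega_\vb\setminus\Gamma_\vb$.

For a set $\omega$ that is a union of elements of $\TT_\ell$, we denote by
$\Pol_k(\TT_\ell|\omega)$ the piecewise polynomials of degree at most $k$ on
$\omega$. The broken Raviart--Thomas space is
$\RT_k(\TT_\ell|\omega):=[\Pol_k(\TT_\ell|\omega)]^d+\bx\,\Pol_k(\TT_\ell|\omega)$.
Fields on patches are extended by zero. Piecewise polynomial fields in
$\Hv_0(\dv,\omega_\vb)$ then belong to $\Hv(\dv,\Omega)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Abstract assumptions}\label{sec:assumptions}
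%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We need three properties of the patches. They concern the uniform meshes
$\TT_\ell$ only and do not involve $\PP$.

\begin{assumption}\label{ass:PF}
For all $\vb\in\VV_\ell$ and $v\in H^1_*(\omega_\vb)$, we have
$\norm{v}{\omega_\vb}\le C_{\rm PF}h_\ell\norm{\nabla v}{\omega_\vb}$.
\end{assumption}

\begin{assumption}\label{ass:low}
Let $\ell\ge1$, $\va\in\VV_{\ell-1}$, and $r\in\Pol_1(\TT_\ell|\omega_\va)$, with
mean value zero if $\va$ is interior. Then there is
$\bv\in\RT_1(\TT_\ell|\omega_\va)\cap\Hv_0(\dv,\omega_\va)$ with $\Dv\bv=r$ and
$\norm{\bv}{}\le C_{\rm lo}h_\ell\norm{r}{}$. Likewise, every
$r\in\Pol_1(\TT_0|\Omega)$ is the divergence of some
$\bv\in\RT_1(\TT_0|\Omega)\cap\Hv(\dv,\Omega)$ with
$\norm{\bv}{}\le C_{\rm lo}h_0\norm{r}{}$.
\end{assumption}

\begin{assumption}\label{ass:st}
Let $\vb\in\VV_\ell$, $k\ge0$, $\xxi\in\RT_k(\TT_\ell|\omega_\vb)$, and
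$r\in\Pol_k(\TT_\ell|\omega_\vb)$, with mean value zero if $\vb$ is interior. Then
\[
 \min_{\substack{\bv\in\RT_k(\TT_\ell|\omega_\vb)\cap\Hv_0(\dv,\omega_\vb)\\ \Dv\bv=r}}
 \norm{\bv+\xxi}{\omega_\vb}
 \le C_{\rm st}\sup_{0\neq v\in H^1_*(\omega_\vb)}
 \frac{(r,v)_{\omega_\vb}-(\xxi,\nabla v)_{\omega_\vb}}{\norm{\nabla v}{\omega_\vb}},
\]
where $C_{\rm st}$ is independent of $k$.
\end{assumption}

\begin{proposition}\label{prop:ass}
In the setting of Section~\ref{sec:setting},
Assumptions~\ref{ass:PF}--\ref{ass:st} hold with
$C_{\rm PF},C_{\rm lo},C_{\rm st}\lesssim1$.
\end{proposition}

\begin{proof}
Since $\Omega$ is Lipschitz, each patch is connected through faces, and
$\Gamma_\vb$ contains a face if $\vb\in\partial\Omega$. Assumption~\ref{ass:PF} is
thus the usual Poincar\'e--Friedrichs inequality on vertex patches~\cite{VV12}.

For Assumption~\ref{ass:low}, choose a spanning tree of the face adjacency graph
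of the elements in question, whose number is bounded. Lowest-order
Raviart--Thomas functions transport the element integrals of $r$ along the tree to
its root. There they either sum to zero or leave through a face on which no
boundary condition is imposed. The remaining part of $r$ is affine with mean value
zero on each element. It is the divergence of an $\RT_1$ field with zero normal
trace on that element. Scaling gives the bound.

The supremum in Assumption~\ref{ass:st} equals, by duality, the minimum of
$\norm{\bv+\xxi}{\omega_\vb}$ over all $\bv\in\Hv_0(\dv,\omega_\vb)$ with
$\Dv\bv=r$. That the discrete minimum is bounded by this continuous one, with a
constant depending only on the shape regularity, is proved in~\cite{BPS09} for
$d=2$ and in~\cite{EV20,CV24} for $d=3$. See also~\cite[Section~2.3]{CDGV26}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
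\section{Multilevel equilibration}\label{sec:equilibration}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We keep $t$ fixed and write $R:=R_t$. The defects in~\eqref{eq:orth} are
\begin{equation}\label{eq:mu}
 \mu_\vb:=R(\psi_\vb)\ \text{ for interior vertices},\qquad
 \mu_\vb:=0\ \text{ for boundary vertices}.
\end{equation}
If $\va\in\VV_{\ell-1}$ is interior, then so is every $\vb\in\VV_\ell$ with
$\psi_\va(\vb)>0$. By~\eqref{eq:twoscale},
\begin{equation}\label{eq:mu2}
 \mu_\va=\sum_{\vb\in\VV_\ell}\psi_\va(\vb)\mu_\vb
 \qquad\text{for interior }\va\in\VV_{\ell-1}.
\end{equation}

\subsection{Low-order problems on the large patches}

\begin{definition}\label{def:low}
For $\ell\ge1$, an interior vertex $\vb\in\VV_\ell$, and a parent $\va$ of $\vb$,
let
\[
 \pphi_{\va,\vb}:=\argmin{\substack{\bv\in\RT_1(\TT_\ell|\omega_\va)\cap
 \Hv_0(\dv,\omega_\va)\\ \Dv\bv=\chi_\vb-\chi_\va}}\norm{\bv}{\omega_\va},
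 \qquad
 \pphi_\vb:=\sum_{\substack{\va\in\Act_{\ell-1}\\ \psi_\va(\vb)>0}}
 \psi_\va(\vb)\,\pphi_{\va,\vb}.
\]
For interior $\vb\in\VV_0$, let $\pphi_\vb$ be the field of minimal norm in
$\RT_1(\TT_0|\Omega)\cap\Hv(\dv,\Omega)$ with divergence $\chi_\vb$. For boundary
vertices, let $\pphi_\vb:=\bm0$.
\end{definition}

These problems are solvable by~\eqref{eq:nested}, \eqref{eq:chi}, and
Assumption~\ref{ass:low}. The fields $\pphi_{\va,\vb}$ depend neither on the data,
nor on the time, nor on the degrees $p$ and $q$.

\begin{lemma}\label{lem:phi}
For $\vb\in\VV_\ell$, we have $\norm{\pphi_\vb}{}\lesssim h_\ell^{1-d/2}$. If
$\ell\ge1$, then $\pphi_\vb$ vanishes outside $B_\vb$, it is zero unless
$\vb\in\LL\cup\Act_\ell$, and
\begin{equation}\label{eq:mean}
 \int_\Omega\pphi_\vb=\bm0\qquad\text{if }\vb\in\Act_\ell\text{ and }B_\vb\subset\Omega .
\end{equation}
\end{lemma}

\begin{proof}
The bound follows from Assumption~\ref{ass:low} and~\eqref{eq:chi}, and the
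support property from~\eqref{eq:nested}. If $\vb\notin\LL\cup\Act_\ell$, then
$\theta_{\ell-1}(\vb)=0$, so the sum defining $\pphi_\vb$ is empty. If
$B_\vb\subset\Omega$, then all parents $\va$ of $\vb$ are interior. Green's
formula and~\eqref{eq:chi} yield
\[
 \int_\Omega\pphi_{\va,\vb}=-\int_\Omega\bx\,(\chi_\vb-\chi_\va)=\va-\vb .
\]
If moreover $\vb\in\Act_\ell$, then all parents occur in the sum by
Lemma~\ref{lem:pu}(i), and~\eqref{eq:mean} follows from~\eqref{eq:twoscale}.
\end{proof}

\subsection{High-order problems on the small patches}

\begin{definition}\label{def:high}
For a leaf $\vb\in\LL\cap\VV_\ell$, let
\[
 \ssigma_\vb:=\argmin{\substack{\bv\in\RT_{p+1}(\TT_\ell|\omega_\vb)\cap
 \Hv_0(\dv,\omega_\vb)\\
 \Dv\bv=\psi_\vb g-\nabla\psi_\vb{\cdot}\ttau-\mu_\vb\chi_\vb}}
 \norm{\bv+\psi_\vb\ttau}{\omega_\vb},\qquad
 \rrho_\vb:=\ssigma_\vb+\psi_\vb\ttau .
\]
For all other vertices, let $\ssigma_\vb:=\rrho_\vb:=\bm0$.
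\end{definition}

By Lemma~\ref{lem:pu}(iii), the data are $\TT_\ell$-piecewise polynomials on
$\omega_\vb$. Hence the prescribed divergence lies in
$\Pol_{p+1}(\TT_\ell|\omega_\vb)$, and $\psi_\vb\ttau$ lies in
$\RT_{p+1}(\TT_\ell|\omega_\vb)$. For interior $\vb$, the prescribed divergence
has integral $R(\psi_\vb)-\mu_\vb=0$. The minimizer therefore exists, is unique,
and depends linearly on the data on $\omega_\vb$.

\subsection{The final equilibrated flux}

\begin{definition}\label{def:flux}
We set
\[
 \ssigma:=\sum_{\ell=0}^L\sum_{\vb\in\VV_\ell}
 \big(c_\vb\ssigma_\vb+\mu_\vb\pphi_\vb\big),\qquad
 \rrho^\ell:=\sum_{\vb\in\VV_\ell}\big(c_\vb\rrho_\vb+\mu_\vb\pphi_\vb\big).
\]
\end{definition}

Between two consecutive time nodes, the sets $\Act_\ell$ do not change. Thus
$\ssigma$ is a piecewise polynomial of degree $q$ in time, and it is linear in
$(g,\ttau)$.

\begin{lemma}\label{lem:equi}
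We have $\ssigma(t)\in\Hv(\dv,\Omega)$, $\Dv\ssigma=g$, and
$\ssigma+\ttau=\sum_{\ell=0}^L\rrho^\ell$.
\end{lemma}

\begin{proof}
Each summand of $\ssigma$ lies in $\Hv(\dv,\Omega)$. Lemma~\ref{lem:pu}(ii) gives
the last identity as well as
\[
 \Dv\sum_{\vb\in\LL}c_\vb\ssigma_\vb=g-\sum_{\vb\in\LL}c_\vb\mu_\vb\chi_\vb .
\]
From Definition~\ref{def:low}, \eqref{eq:mu2}, and $\chi_\va=0$ for boundary
vertices, we obtain for $0\le\ell\le L$
\[
 \Dv\sum_{\vb\in\VV_\ell}\mu_\vb\pphi_\vb
 =\sum_{\vb\in\VV_\ell}\theta_{\ell-1}(\vb)\mu_\vb\chi_\vb
 -\sum_{\va\in\Act_{\ell-1}}\mu_\va\chi_\va .
\]
We sum over $\ell$ and use $\Act_{-1}=\Act_L=\emptyset$ and~\eqref{eq:c2}. The
result is $\sum_{\vb\in\LL}c_\vb\mu_\vb\chi_\vb$, which proves $\Dv\ssigma=g$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A posteriori error estimates}\label{sec:a_post}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

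For $w\in X_h$, let $\ssigma$ be the flux of Definition~\ref{def:flux} for the
data~\eqref{eq:data}. Our estimator is given by
\begin{equation}\label{eq:eta}
 \eta(w)^2:=\sum_{P\in\PP}\eta_P(w)^2+\norm{u_0-w(0)}{}^2,\qquad
 \eta_P(w):=\norm{\ssigma+\nabla w}{P}.
\end{equation}

\subsection{Reliability}

\begin{proposition}\label{prop:reliable}
For every prismatic mesh and every $w\in X_h$,
\[
 \norm{u-w}{X}\le\eta(w)+\osc .
\]
\end{proposition}

\begin{proof}
By~\eqref{eq:heat} and~\eqref{eq:norm},
\begin{equation}\label{eq:errid}
 \norm{u-w}{X}^2=\int_I\norm{R_t+(f-f_h)(t)}{-1}^2\dt+\norm{u_0-w(0)}{}^2 .
\end{equation}
The claim follows from the triangle inequality, Lemma~\ref{lem:equi},
and~\eqref{eq:PS}.
\end{proof}

\begin{remark}
The oscillation has the usual computable bound. Let $\bar f(t)$ be the
$L^2$-orthogonal projection of $f(t)$ onto the $\TT(t)$-piecewise polynomials of
degree $p$, and let $C_\Omega$ be the Friedrichs constant of $\Omega$. The
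Poincar\'e inequality on simplices gives
\[
 \osc\le\Big(\sum_{J\times K\in\PP}\frac{\operatorname{diam}(K)^2}{\pi^2}
 \norm{f-\bar f}{J\times K}^2\Big)^{1/2}
 +C_\Omega\norm{\bar f-f_h}{I\times\Omega}.
\]
\end{remark}

\subsection{Efficiency}

The triangle inequality over the levels would cost a factor $\sqrt{L+1}$. We avoid
it by the following lemma, proved in Appendix~\ref{sec:appendix}.

\begin{lemma}\label{lem:orth}
For $0\le\ell\le L$ and $\vb\in\VV_\ell$, let
$\bz_\vb\in[\Pol_2(\TT_\ell|\Omega)]^d$ vanish outside $B_\vb$. Suppose that
$\int_\Omega\bz_\vb=\bm0$ whenever $B_\vb\subset\Omega$. Then
\[
 \Big\Vert\sum_{\ell=0}^L\sum_{\vb\in\VV_\ell}\bz_\vb\Big\Vert^2
 \lesssim\sum_{\ell=0}^L\sum_{\vb\in\VV_\ell}\norm{\bz_\vb}{}^2 .
\]
\end{lemma}

The central estimate holds at each instant and for arbitrary data.

\begin{proposition}\label{prop:lifting}
There is a constant $1\le C_{\rm eff}\lesssim1$ such that, for every prismatic
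mesh, all $p,q\ge1$, all data $(g,\ttau)$, and almost all $t\in I$,
\begin{equation}\label{eq:lifting}
 \norm{R_t}{-1}\le\norm{\ssigma(t)+\ttau(t)}{}\le C_{\rm eff}\norm{R_t}{-1}.
\end{equation}
Moreover, each contribution satisfies the local bound
\begin{equation}\label{eq:local}
 \norm{\rrho_\vb(t)}{}+\norm{\mu_\vb(t)\pphi_\vb(t)}{}
 \lesssim\norm{R_t}{-1,\omega_\vb}.
\end{equation}
\end{proposition}

\begin{proof}
The first inequality is~\eqref{eq:PS}. We fix $t$ and obtain the others in five
steps.

\noindent{\bf Step~1:}
Let $\vb\in\VV_\ell$. Since $\norm{\nabla\psi_\vb}{}\lesssim h_\ell^{d/2-1}$,
Lemma~\ref{lem:phi} and~\eqref{eq:mu} give
\[
 \norm{\mu_\vb\pphi_\vb}{}\lesssim h_\ell^{1-d/2}|\mu_\vb|
 \lesssim\norm{R}{-1,\omega_\vb}.
\]
If $\vb$ is a leaf, we apply Assumption~\ref{ass:st} with $k=p+1$,
$\xxi=\psi_\vb\ttau$, and
$r=\psi_\vb g-\nabla\psi_\vb{\cdot}\ttau-\mu_\vb\chi_\vb$. For
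$v\in H^1_*(\omega_\vb)$, the product rule shows that
\[
 (r,v)_{\omega_\vb}-(\xxi,\nabla v)_{\omega_\vb}=R(\psi_\vb\tilde v),\qquad
 \tilde v:=v-(\chi_\vb,v)_{\omega_\vb}.
\]
Here $\psi_\vb\tilde v\in H^1_0(\omega_\vb)$; for a boundary vertex, note that
$\tilde v=v$ vanishes on $\Gamma_\vb$. By~\eqref{eq:chi} and
Assumption~\ref{ass:PF},
$\norm{\tilde v}{\omega_\vb}\lesssim\norm{v}{\omega_\vb}
\lesssim h_\ell\norm{\nabla v}{\omega_\vb}$. Hence
$\norm{\nabla(\psi_\vb\tilde v)}{\omega_\vb}\lesssim\norm{\nabla v}{\omega_\vb}$,
and~\eqref{eq:local} is proved.

\noindent{\bf Step~2:}
By Lemmas~\ref{lem:equi} and~\ref{lem:phi}, we have
$\ssigma+\ttau=\rrho_{\rm I}+\rrho_{\rm II}+\rrho_{\rm III}$ with
\[
 \rrho_{\rm I}:=\sum_{\vb\in\LL}c_\vb\rrho_\vb
 +\sum_{\vb\in\LL\setminus\VV_0}\mu_\vb\pphi_\vb,\qquad
 \rrho_{\rm II}:=\sum_{\ell=1}^L\sum_{\vb\in\Act_\ell}\mu_\vb\pphi_\vb,\qquad
 \rrho_{\rm III}:=\sum_{\vb\in\VV_0}\mu_\vb\pphi_\vb .
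\]
As $\#\VV_0\lesssim1$, Step~1 gives $\norm{\rrho_{\rm III}}{}\lesssim\norm{R}{-1}$.

\noindent{\bf Step~3:}
The terms of $\rrho_{\rm I}$ associated with $\vb$ vanish outside $B_\vb$. Thus
Lemma~\ref{lem:pu}(iv) and Step~1 yield
\[
 \norm{\rrho_{\rm I}}{}^2\lesssim S_{\rm I}:=\sum_{\vb\in\LL}\norm{R}{-1,\omega_\vb}^2 .
\]
Let $r_\vb\in H^1_0(\omega_\vb)$ be the Riesz representative of $R$ on
$\omega_\vb$, extended by zero, and let $v:=\sum_{\vb\in\LL}r_\vb$. Then
$R(v)=S_{\rm I}$. By Lemma~\ref{lem:pu}(iv) again,
$\norm{\nabla v}{}^2\lesssim S_{\rm I}$. Therefore
$S_{\rm I}\le\norm{R}{-1}\norm{\nabla v}{}\lesssim\norm{R}{-1}S_{\rm I}^{1/2}$,
so that $S_{\rm I}\lesssim\norm{R}{-1}^2$.

\noindent{\bf Step~4:}
We next bound the defects on all levels at once. Let
\[
 S_{\rm II}:=\sum_{\ell=0}^L\sum_{\vb\in\VV_\ell}h_\ell^{2-d}\mu_\vb^2,\qquad
 v:=\sum_{\ell=0}^L\sum_{\vb\in\VV_\ell}h_\ell^{2-d}\mu_\vb\psi_\vb .
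\]
Only interior vertices contribute, so $v\in H^1_0(\Omega)$ and $R(v)=S_{\rm II}$.
The gradient of an interior hat function has integral zero. Lemma~\ref{lem:orth}
with $\bz_\vb=h_\ell^{2-d}\mu_\vb\nabla\psi_\vb$ thus gives
$\norm{\nabla v}{}^2\lesssim S_{\rm II}$. As in Step~3, we infer
$S_{\rm II}\lesssim\norm{R}{-1}^2$.

\noindent{\bf Step~5:}
Take $\bz_\vb=\mu_\vb\pphi_\vb$ for $\vb\in\Act_\ell$, $\ell\ge1$, and
$\bz_\vb=\bm0$ otherwise. By Lemma~\ref{lem:phi}, in particular~\eqref{eq:mean},
these fields satisfy the hypotheses of Lemma~\ref{lem:orth}. Hence
$\norm{\rrho_{\rm II}}{}^2\lesssim S_{\rm II}\lesssim\norm{R}{-1}^2$. Together
with Steps~2 and~3, this proves~\eqref{eq:lifting}.
\end{proof}

\begin{proposition}\label{prop:efficient}
For every prismatic mesh, all $p,q\ge1$, and every $w\in X_h$,
\begin{equation}\label{eq:efficient}
 \eta(w)\le C_{\rm eff}\big(\norm{u-w}{X}+\osc\big).
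\end{equation}
With $e:=u-w$, we also have, at almost every time and for every vertex $\vb$,
\begin{align*}
 \norm{\ssigma+\nabla w}{}&\le C_{\rm eff}
 \big(\norm{\partial_te}{-1}+\norm{\nabla e}{}+\norm{f-f_h}{-1}\big),\\
 \norm{\rrho_\vb}{}+\norm{\mu_\vb\pphi_\vb}{}&\lesssim
 \norm{\partial_te}{-1,\omega_\vb}+\norm{\nabla e}{\omega_\vb}
 +\norm{f-f_h}{-1,\omega_\vb}.
\end{align*}
\end{proposition}

\begin{proof}
By~\eqref{eq:lifting} and $C_{\rm eff}\ge1$,
\[
 \eta(w)^2\le C_{\rm eff}^2\Big(\int_I\norm{R_t}{-1}^2\dt+\norm{u_0-w(0)}{}^2\Big).
\]
The triangle inequality and~\eqref{eq:errid} give~\eqref{eq:efficient}. For the
other two bounds, insert $R_t=\partial_te-\Delta e-(f-f_h)$
in~\eqref{eq:lifting} and~\eqref{eq:local}.
\end{proof}

\begin{remark}
The estimator is thus efficient on every time interval, and each contribution to
the flux is efficient on its own patch. An indicator $\eta_P$ collects
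contributions of all levels. We do not claim that it is bounded by the error near
$P$ alone.
\end{remark}

\begin{remark}
Let $\vartheta\in Y$ be the Riesz lifting of~\eqref{eq:R}, and let
$\vartheta_h\in Y\cap\Pol_{q,p}(\PP)$ be any approximation of it. Then
$\norm{\nabla(\vartheta-\vartheta_h)(t)}{}$ is the dual norm of the functional
with data $(g,\ttau+\nabla\vartheta_h)$. Proposition~\ref{prop:lifting} therefore
gives a reliable and efficient estimator for the type of error considered
in~\cite{GSS26}, without a passage to time slabs.
\end{remark}

\subsection{A quasi-optimal space--time method}

Since no orthogonality was used, the estimator can also serve to define the
discrete solution.

\begin{proposition}\label{prop:quasi}
On every prismatic mesh, $\eta$ has a unique minimizer $u_h\in X_h$, and
\[
 \norm{u-u_h}{X}\le C_{\rm eff}\min_{w\in X_h}\norm{u-w}{X}+(1+C_{\rm eff})\,\osc .
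\]
\end{proposition}

\begin{proof}
The flux is linear in the data, so $\eta(w)^2$ is a quadratic polynomial in $w$.
Its quadratic part is the squared estimator for $f=0$ and $u_0=0$, which is at
least $\norm{w}{X}^2$ by Proposition~\ref{prop:reliable}. Hence the minimizer
exists and is unique. For $w\in X_h$, Proposition~\ref{prop:reliable} gives
$\norm{u-u_h}{X}\le\eta(u_h)+\osc\le\eta(w)+\osc$, and we conclude
by~\eqref{eq:efficient}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Computational cost}\label{sec:cost}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We count operations on real numbers. The input consists of the list of prisms and
the coefficients of $g$ and $\ttau$ on each of them.

\subsection{Evaluation of the estimator}

Rapid changes in time on a coarse level affect the flux on all finer elements
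below it. We must therefore avoid passing functions of time from coarse to fine
levels. We pass polynomials in the coarse quantities in the opposite direction, in
the spirit of the upward pass of the fast multipole method~\cite{GR87}.

\begin{proposition}\label{prop:cost}
Let $\PP$ be any prismatic mesh. After sorting the time nodes, which takes
$\mathcal O(N\log N)$ comparisons, the following can be computed exactly with at
most $C(p,q)\,N(L+1)$ operations:
\begin{enumerate}
\item[(i)] the numbers $\norm{\ssigma+\ttau}{P}^2$ for all $P\in\PP$;
\item[(ii)] the gradient of $\norm{\ssigma+\ttau}{I\times\Omega}^2$ with respect
to the coefficients of $(g,\ttau)$.
\end{enumerate}
Here $C(p,q)$ is a polynomial in $p$ and $q$ that depends only on $d$, $\gamma$,
$h_0$, and $\TT_0$.
\end{proposition}

\begin{proof}
We attach a variable $\alpha_P\in\R$ to each prism and let $\alpha$ be the
corresponding piecewise constant function. Steps~1--4 evaluate
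\[
 Q:=\sum_{P\in\PP}\alpha_P\norm{\ssigma+\ttau}{P}^2 ,
\]
and Step~5 deduces the assertions.

\noindent{\bf Step~1:}
For $K\in\TT_\ell$, let $U_K$ be the union of the patches $\omega_\va$ over the
vertices $\va\in\VV_\ell$ of $K$, and define the list
\[
 \PP_K:=\{J\times\widetilde K\in\PP:\ \widetilde K\text{ has level greater than }
 \ell,\ \dist(\widetilde K,K)\le5h_\ell\}.
\]
If $K'$ is a child of $K$, then $\PP_{K'}\subseteq\PP_K$. Moreover, all parents of
a vertex of $K'$ are vertices of $K$, so that $U_{K'}\subseteq U_K$
by~\eqref{eq:nested}. By shape regularity, a prism belongs to a bounded number of
lists on each of the levels $0,\dots,L-1$. Consequently,
\begin{equation}\label{eq:count}
 \sum_{\ell}\sum_{K\in\TT_\ell}\#\PP_K\lesssim NL .
\end{equation}

\noindent{\bf Step~2:}
Write $D:=(g,\ttau)$. At time $t$, let $D_\ell$ and $\alpha_\ell$ coincide with
$D$ and $\alpha$ on the elements of $\TT(t)$ of level $\ell$, and vanish
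elsewhere. The index ${\le}\ell$ denotes summation over the levels $0,\dots,\ell$.
The \emph{state} of $K\in\TT_\ell$ is
\[
 s_K(t):=\big(D_{\le\ell}|_{U_K},\ \rrho^{\le\ell}|_K,\ \alpha_{\le\ell}|_K\big)
 \in[\Pol_p(\TT_\ell|U_K)]^{d+1}\times[\Pol_{p+2}(K)]^d\times\R .
\]
It lies in a space of dimension $\lesssim p^d$. We claim that, for each child $K'$
of $K$,
\begin{equation}\label{eq:transition}
 s_{K'}(t)=M_{K'}(t)\,s_K(t)+m_{K'}(t),
\end{equation}
where the matrix $M_{K'}(t)$ and the vector $m_{K'}(t)$ are determined by the
prisms of $\PP_K$ that are present at time $t$.

Indeed, $s_{K'}$ arises from $s_K$ by restriction and by adding $D_{\ell+1}$,
$\rrho^{\ell+1}$, and $\alpha_{\ell+1}$. The first and the last of these are read
off from $\PP_K$. On $K'$, the field $\rrho^{\ell+1}$ consists of
\begin{itemize}
\item terms $c_\vb\rrho_\vb$, where $\vb$ is a vertex of $K'$, and
\item terms $\mu_\vb\psi_\va(\vb)\pphi_{\va,\vb}$, where $\va\in\Act_\ell$ is a
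vertex of $K$ and a parent of $\vb$.
\end{itemize}
In both cases $\omega_\vb\subseteq U_K$. By~\eqref{eq:A}, the list $\PP_K$ decides
which vertices of $K$ lie in $\Act_\ell$ and which vertices of $K'$ lie in
$\Act_{\ell+1}$. It thus determines the weights $c_\vb$. The defect $\mu_\vb$ is a
linear functional of $D_{\le\ell}|_{U_K}$ plus one integral for each prism of
$\PP_K$ present at time $t$. Finally, if $c_\vb\ne0$, then $\rrho_\vb$ is a linear
function of $(D_{\le\ell}+D_{\ell+1})|_{\omega_\vb}$ by Lemma~\ref{lem:pu}(iii).
This proves~\eqref{eq:transition}.

Between consecutive time nodes of $\PP_K$, the matrix $M_{K'}$ is constant and
$m_{K'}$ is a polynomial of degree at most $q$. The third component of the state
is not coupled to the first two, and its increment is constant in time there.

\noindent{\bf Step~3:}
For a generic state $s=(s_1,s_2,s_3)$, define recursively
\begin{equation}\label{eq:F}
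 F_K(t;s):=\begin{cases}
 s_3\norm{s_2}{K}^2&\text{if }\PP_K=\emptyset,\\[1mm]
 \displaystyle\sum_{K'\text{ child of }K}F_{K'}\big(t;M_{K'}(t)s+m_{K'}(t)\big)
 &\text{otherwise.}\end{cases}
\end{equation}
The recursion ends at level $L$ at the latest. If $K\in\TT_\ell$ and
$\PP_K=\emptyset$, then the lists of all descendants of $K$ are empty too. By the
description in Step~2, $\rrho^m$ and $\alpha_m$ then vanish on $K$ for all
$m>\ell$. Induction from fine to coarse levels, using~\eqref{eq:transition} and
Lemma~\ref{lem:equi}, therefore shows that
\[
 F_K(t;s_K(t))=\int_K\alpha(t)\,|\ssigma(t)+\ttau(t)|^2,
 \qquad\text{whence}\qquad
 Q=\sum_{K\in\TT_0}\int_IF_K(t;s_K(t))\dt .
\]
The same induction shows that $F_K$ is a polynomial in $s$, of degree at most two
in $(s_1,s_2)$ and at most one in $s_3$. Its coefficients are piecewise
polynomials in $t$, with breakpoints only at the time nodes of $\PP_K$. The
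coefficient of a monomial of degree $j$ in $(s_1,s_2)$ has degree at most
$(2-j)q$ in time.

\noindent{\bf Step~4:}
We compute these coefficients, not the states. We visit the elements of $\TT_0$
and the children of the elements with nonempty lists. The sorted start and end
events of a child's list are extracted from those of its parent's list, at a cost
$\lesssim\#\PP_K$.

At an element $K$ with a nonempty list, we solve the boundedly many patch problems
that occur in Step~2, for a basis of their data. We then sweep through the
$2\,\#\PP_K$ events in chronological order. During the sweep we maintain, for each
relevant vertex, the number of present prisms that place it in $\Act_\ell$ or
$\Act_{\ell+1}$. We also maintain the running sums that give $D_{\ell+1}$,
$\alpha_{\ell+1}$, and the contributions of $\PP_K$ to the defects. An event adds
or removes one term in boundedly many of these quantities. On each of the at most
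$2\,\#\PP_K+1$ time intervals, we form $M_{K'}$ and $m_{K'}$ and carry out the
substitution~\eqref{eq:F}. Each of these actions has a cost polynomial in $p$ and
$q$.

By~\eqref{eq:count}, all $F_K$ with $K\in\TT_0$ are thus obtained with at most
$C(p,q)\,N(L+1)$ operations. The states on level zero depend only on $D_0$,
$\alpha_0$, $\Act_0$, and the defects on $\VV_0$. One more sweep through all $2N$
events yields these states and the integral $Q$.

\noindent{\bf Step~5:}
All branchings above depend only on the mesh. For a fixed mesh, we have thus
described a straight-line program that computes the polynomial $Q$ in the
variables $\alpha_P$ and the coefficients of $D$. By the Baur--Strassen
theorem~\cite{BS83}, that is, by reverse differentiation, a polynomial computed by
such a program with $n$ operations can be computed together with all its first
partial derivatives with $\mathcal O(n)$ operations. The derivatives with respect
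to $\alpha_P$ give (i). Those with respect to the coefficients of $D$, at
$\alpha=1$, give (ii).
\end{proof}

\begin{remark}
Part~(i) provides all indicators in~\eqref{eq:eta}. With $f=0$, part~(ii) gives
the matrix--vector product for the method of Proposition~\ref{prop:quasi}, in
terms of prismwise coefficients; the initial term adds a cost linear in $N$. We do
not construct a preconditioner, so we make no claim about the cost of solving that
system. We have not analyzed rounding errors or run numerical experiments, and we
do not know whether the factor $L$ can be removed.
\end{remark}

\subsection{A lower bound for fluxes on a single mesh}

We finally show that the superposition in Definition~\ref{def:flux} cannot be
replaced by a flux given cell by cell on an auxiliary mesh. In this subsection,
the hidden constants may also depend on $T$ and on the degree $q'$ below.

\begin{proposition}\label{prop:lower}
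Suppose that $\overline{\omega_\va}\subset\Omega$ for some $\va\in\VV_0$, and let
$u_0=0$. For each $L\ge1$, there are a prismatic mesh $\PP$ with
$2^{dL}\lesssim N\lesssim2^{dL}$, a $\PP$-piecewise constant $f$, and
$w\in X\cap\Pol_{1,1}(\PP)$ with the following property. Let $\PP'$ be any
prismatic mesh, and let $\ssigma'\in L^2(I;\Hv(\dv,\Omega))$ be a
$\PP'$-piecewise polynomial of degree at most $q'$ in time. If, for some
$C_*\ge1$,
\[
 \Dv\ssigma'=f-\partial_tw\qquad\text{and}\qquad
 \norm{\ssigma'+\nabla w}{I\times\Omega}\le C_*\norm{u-w}{X},
\]
then $\#\PP'\gtrsim N^2/C_*^2$.
\end{proposition}

\begin{proof}
Let $n:=2^{dL}$. On $\omega_\va$, we use the elements of $\TT_0$ and $n$ equal
time steps. On the rest of $\Omega$, we use the elements of $\TT_L$ and the single
interval $I$. Let $w:=\zeta(t)\psi_\va$, where $\zeta$ is continuous and piecewise
affine, $\zeta(0)=0$, and $\zeta'$ alternates between $1$ and $-1$ from step to
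step. Let $f$ be independent of time, zero on $\omega_\va$, and equal to pairwise
distinct constants in $(0,1]$ on the fine elements. By~\eqref{eq:errid},
$\norm{u-w}{X}\lesssim1$, and thus $\norm{\ssigma'}{I\times\Omega}\lesssim C_*$.

Let $J\times K\in\PP'$ with $K$ outside $\omega_\va$. On this prism, the
polynomial $\Dv\ssigma'$ equals $f$. Hence $K$ lies in a single element of
$\TT_L$, and $|K|\lesssim1/n$.

Group the time steps into $n/2$ open windows $W$ of two steps each. Let $n_W$ be
the number of prisms of $\PP'$ with a time node in $W$. Let $s_W$ be $\zeta'|_W$
minus its $L^2(W)$-orthogonal projection onto the polynomials of degree $q'$. By
scaling, $\norm{s_W}{W}^2\gtrsim1/n$. Fix a Lipschitz function
$v\in H^1_0(\Omega)$ with $v=1$ on $\omega_\va$, independently of $L$. Testing the
divergence constraint with $s_Wv$ gives
\[
 \norm{s_W}{W}^2\int_\Omega\psi_\va=\int_Ws_W\,(\ssigma',\nabla v)\dt .
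\]
Prisms whose interval contains $W$ do not contribute to the right-hand side, by
the orthogonality of $s_W$. Neither do prisms over $\omega_\va$, where
$\nabla v=\bm0$. At most $n_W$ prisms remain, each with $|K|\lesssim1/n$. The
Cauchy--Schwarz inequality therefore yields
\[
 n^{-1/2}\lesssim\norm{s_W}{W}\lesssim(n_W/n)^{1/2}\norm{\ssigma'}{W\times\Omega}.
\]
We multiply by $n^{1/2}$, sum over the windows, and use
$\sum_Wn_W\le2\,\#\PP'$. This gives
$n\lesssim(\#\PP')^{1/2}\norm{\ssigma'}{I\times\Omega}\lesssim(\#\PP')^{1/2}C_*$,
which is the claim.
\end{proof}

On the same meshes, Proposition~\ref{prop:cost} evaluates our estimator in
$\mathcal O(N\log N)$ operations.

\appendix
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the almost orthogonality property}\label{sec:appendix}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

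We prove Lemma~\ref{lem:orth} by the classical argument for strengthened
Cauchy--Schwarz inequalities, cf.~\cite{Xu92}. Let
$\bz^\ell:=\sum_{\vb\in\VV_\ell}\bz_\vb$ and
$Z_\ell^2:=\sum_{\vb\in\VV_\ell}\norm{\bz_\vb}{}^2$. The balls of one level have
bounded overlap, so $\norm{\bz^\ell}{}\lesssim Z_\ell$.

Fix $\ell<m$. Let $\VV'$ be the set of those $\vb\in\VV_m$ for which $B_\vb$ lies
in the interior of an element of $\TT_\ell$, and let $\VV'':=\VV_m\setminus\VV'$.
For $\vb\in\VV'$, the field $\bz_\vb$ has integral zero and $\bz^\ell$ is a
polynomial on $B_\vb$. The Poincar\'e inequality on the ball gives
\[
 |(\bz^\ell,\bz_\vb)|\lesssim h_m\norm{\nabla\bz^\ell}{B_\vb}\norm{\bz_\vb}{}.
\]
We sum over $\vb$ and apply the inverse inequality for quadratic polynomials on
the elements of $\TT_\ell$ to find
\[
 \sum_{\vb\in\VV'}|(\bz^\ell,\bz_\vb)|\lesssim\frac{h_m}{h_\ell}\,Z_\ell Z_m .
\]
For $\vb\in\VV''$, the ball $B_\vb$ meets the boundary of an element of
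$\TT_\ell$. Hence $\bz_\vb$ vanishes outside the strip
\[
 \Sigma:=\bigcup_{K\in\TT_\ell}\{\bx\in K:\ \dist(\bx,\partial K)\le8h_m\}.
\]
For $K\in\TT_\ell$, we have $|\Sigma\cap K|\lesssim(h_m/h_\ell)|K|$ and
$\max_K|\bz^\ell|^2\lesssim|K|^{-1}\norm{\bz^\ell}{K}^2$. Consequently,
\[
 \sum_{\vb\in\VV''}|(\bz^\ell,\bz_\vb)|\lesssim\norm{\bz^\ell}{\Sigma}\,Z_m
 \lesssim\Big(\frac{h_m}{h_\ell}\Big)^{1/2}Z_\ell Z_m .
\]
Altogether, $|(\bz^\ell,\bz^m)|\lesssim2^{-|m-\ell|/2}Z_\ell Z_m$ for all $\ell$
and $m$. Since $2Z_\ell Z_m\le Z_\ell^2+Z_m^2$, summation of the geometric series
gives $\norm{\sum_\ell\bz^\ell}{}^2\lesssim\sum_\ell Z_\ell^2$. \qed

\end{document}
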